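\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\smallskip}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Kf}{K_4^{\bullet}}
\newcommand{\gr}{\mathsf{grid}}

\title{Is there a structure theorem for induced minors?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The structure theorems of Robertson and Seymour work in two directions.
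A graph that excludes a minor has a decomposition, and the decomposition is an efficiently checkable proof that some larger minor is excluded.
Much recent work looks for counterparts of these theorems for induced minors.

We prove that, unless $\NP=\coNP$, no such two-sided theorem exists, even when the excluded induced minor is a planar graph or a tree.
The reason is an unbounded gap.
For every graph $F$, it is $\NP$-hard to distinguish graphs that contain an induced subdivision of $F$ from graphs that exclude, as induced minors, both the $1$-subdivision of $K_4$ and a fixed $25$-vertex tree.
Our reduction also shows that the side length of the largest grid induced minor of an $N$-vertex graph is $\NP$-hard to approximate within a factor of $N^{1/2-\varepsilon}$, and this exponent is optimal.
The proof threads $F$ through the loom grids of Bonnet and Chang, and builds on the analysis of these graphs by Czyżewska, Masařík, Pilipczuk, and Rzążewski.
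\end{abstract}

\section{Introduction}
Three theorems of Robertson and Seymour describe what it means to exclude a minor.
Graphs excluding a forest have bounded pathwidth~\cite{RS1}, and graphs excluding a planar graph have bounded treewidth~\cite{RS5}.
Graphs excluding an arbitrary fixed graph are clique-sums of graphs that almost embed in a bounded-genus surface~\cite{RS16}.
Each statement has an approximate converse: a graph with such a decomposition excludes some larger forest, planar graph, or clique, respectively (see~\cite{JW} for the last one).
Since the decompositions can be checked in polynomial time, they serve as short proofs that a minor is absent.

For dense graphs, the relation corresponding to minors is that of \emph{induced minors}, where we may delete vertices and contract edges, but may not delete edges.
Several consequences of the three theorems carry over, notably the separator theorem~\cite{KL}.
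The theorems themselves have been carried over under additional assumptions.
Korhonen~\cite{Korhonen} proved a grid theorem for graphs of bounded degree, and Hickingbotham and Joret~\cite{HJ} proved a forest theorem for graphs without a large induced star.

For unrestricted graphs, a natural candidate was provided by region intersection graphs over proper minor-closed classes, which exclude an induced minor by a result of Lee~\cite{Lee}.
Lokshtanov and, independently, McCarty asked whether all classes excluding an induced minor arise in this way.
Bonnet and Hickingbotham~\cite{BH} showed that they do not.
This disposed of one candidate, and left open whether some other structure theorem holds.

\paragraph{What a structure theorem has to provide.}
To address all candidates at once, we keep only the property that the three classic theorems share.
The formalization below is ours.
Say that a graph $H$ has an \emph{approximate certificate} if there are a class $\mathcal C$ of graphs and a graph $H'$ such that
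\begin{itemize}[nosep]
\item every $H$-induced-minor-free graph belongs to $\mathcal C$,
\item every graph in $\mathcal C$ is $H'$-induced-minor-free, and
\item membership in $\mathcal C$ is in $\NP$.
\end{itemize}
One should think of $\mathcal C$ as the class of graphs that have the desired decomposition.
We put no restriction on the form of the decomposition or on the size of $H'$, and the exponent of the verification time may depend on $H$.

\begin{question}\label{q:main}
Does every graph $H$ have an approximate certificate?
Is this true at least for planar graphs, or for forests?
\end{question}

\paragraph{Known hardness.}
The problem \textsc{$H$-Induced Minor} asks whether a fixed graph $H$ is an induced minor of the input graph.
It is polynomial-time solvable when $H$ has at most five vertices~\cite{DDHP,EMPT}.
Fellows, Kratochvíl, Middendorf, and Pfeiffer~\cite{FKMP} proved it $\NP$-complete for a graph on $68$ vertices.
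Korhonen and Lokshtanov~\cite{KL} did so for a tree, whose size is estimated in~\cite{DDHP} to exceed $2^{300}$, and Aboulker, Bonnet, Picavet, and Trotignon~\cite{ABPT} for a subcubic graph.

These results concern the case $H'=H$, and they do not answer Question~\ref{q:main}.
Nothing prevents $\mathcal C$ from containing the yes-instances of such a reduction together with its no-instances.
A negative answer needs no-instances that exclude one fixed graph, while the yes-instances contain graphs of our choice.

\paragraph{Loom grids.}
Our tool comes from the study of independent sets and colorings.
Bonnet and Chang~\cite{BC} constructed graphs that exclude a planar induced minor and on which \textsc{Maximum Independent Set} is $\NP$-hard.
Czyżewska, Masařík, Pilipczuk, and Rzążewski~\cite{CMPR} named them \emph{loom grids}, found much smaller induced minors that they exclude, and used them to prove hardness of \textsc{3-Coloring}.
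A loom grid consists of parallel rows crossed by complete bipartite columns, and each column plays two roles.
Choosing one of its sides announces a truth value to all rows.
Using both of its sides dominates the column, and so creates a barrier across the graph.

\subsection*{Our results}

\paragraph{The gap.}
Let $K_t^\bullet$ denote $K_t$ with every edge subdivided once.
Thus $\Kf$ is a planar graph on ten vertices.
Let $T$ be the subcubic tree on $25$ vertices obtained from three complete binary trees on seven vertices by joining each of their roots to one new vertex by a path of length two.

\begin{theorem}\label{thm:gap}
Given a graph $F$ and a $3$-CNF formula $\Phi$ with $n$ variables and $m$ clauses, one can construct in polynomial time a graph $G$ with $\mathcal O(|V(F)|+nm|E(F)|)$ vertices such that the following hold.
\begin{enumerate}[(a),nosep]
\item If $\Phi$ is satisfiable, then $G$ contains an induced subdivision of $F$.
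\item If $\Phi$ is unsatisfiable, then neither $\Kf$ nor $T$ is an induced minor of $G$.
\end{enumerate}
\end{theorem}

The point is that outcome (b) does not depend on $F$.

\paragraph{Structure theorems.}
Theorem~\ref{thm:gap} answers all three parts of Question~\ref{q:main}.

\begin{theorem}\label{thm:cert}
Let $\mathcal C$ be a class containing all graphs that exclude both $\Kf$ and $T$ as induced minors.
Suppose that, for some graph $F$, no member of $\mathcal C$ contains an induced subdivision of $F$.
Then membership in $\mathcal C$ is $\coNP$-hard.

Consequently, a graph $H$ containing $\Kf$ or $T$ as an induced minor has an approximate certificate if and only if $\NP=\coNP$.
\end{theorem}

In particular, the complexity assumption cannot be avoided.
The theorem is also sharp for the graphs $K_t^\bullet$, which play the role of cliques here, since every $t$-vertex graph is an induced minor of $K_t^\bullet$.
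It applies whenever $t\ge4$, whereas containing $K_3^\bullet=C_6$ means having an induced cycle of length at least six, which can be tested in polynomial time.

In the language of width parameters, we obtain the following.

\begin{corollary}\label{cor:width}
Assume $\NP\ne\coNP$.
Let $\mathsf w$ be a graph parameter such that, for every fixed $k$, deciding $\mathsf w(G)\le k$ is in $\NP$.
Then the classes of bounded $\mathsf w$ do not coincide with the classes excluding a planar graph as an induced minor.
The same holds with ``a planar graph'' replaced by ``a forest'' or by ``some graph''.
\end{corollary}

Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{ABBT} fixed the parameter, treewidth, and showed that its induced obstructions admit no useful list.
Corollary~\ref{cor:width} fixes the obstructions, and shows that no checkable parameter matches them.

We stress that one-sided statements are not affected.
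For instance, the dominated balanced separators conjectured by Gartland and Lokshtanov~\cite{Gartland} do not certify that an induced minor is absent, as every graph with a universal vertex has them.
Our results also say nothing about representations that have no polynomial-time verifiable encoding.

\paragraph{Approximation and detection.}
Let $\gr(G)$ be the largest $k$ such that the $k\times k$ grid is an induced minor of $G$.
For ordinary minors, the corresponding number can be approximated within a function of the optimum by approximating treewidth.
For induced minors, the trivial bound $\gr(G)\le\sqrt{|V(G)|}$ is essentially all that one can compute.

\begin{theorem}\label{thm:grid}
For every $\varepsilon>0$, it is $\NP$-hard to distinguish $N$-vertex graphs $G$ with $\gr(G)\le4$ from those with $\gr(G)\ge N^{1/2-\varepsilon}$.
\end{theorem}

Moreover, a single reduction now handles an upward-closed family of patterns.

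\begin{corollary}\label{cor:detect}
\textsc{$H$-Induced Minor} is $\NP$-complete for every graph $H$ that contains $\Kf$ or $T$ as an induced minor.
\end{corollary}

This includes a graph on $10$ vertices and a tree on $25$ vertices, to be compared with the $68$ and more than $2^{300}$ vertices mentioned above.

\paragraph{Origin of the ideas.}
Encoding variables by columns, and literals by deleted vertices, follows the coloring reduction of~\cite{CMPR}.
Checking clauses one after another along an induced path goes back to Bienstock~\cite{Bienstock}, and complete bipartite variable gadgets are used for this purpose in~\cite{ABPT}.
Our Lemmas~\ref{lem:tree} and~\ref{lem:k4} extend the asteroidal triple argument of~\cite{BC,CMPR} and the proof in~\cite{CMPR} that loom grids exclude $\Kf$.
The new step is to send \emph{all} edges of $F$ back and forth through the same loom grid, and to show that the barriers still control the models after the rows have been tied together.

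\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:loom} defines threaded loom grids and studies models in them, and Section~\ref{sec:red} proves the results stated above.
Section~\ref{sec:ordered} records a short, independent application of the barriers, which closes the remaining case of a classification for ordered graphs.
Open problems are discussed in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$.
Graphs are finite and simple, except that the frames defined below may have parallel edges.
A vertex set is \emph{connected} if it is nonempty and induces a connected graph.
Two sets are \emph{antiadjacent} if they are disjoint and no edge joins them.
A \emph{star} is a graph $K_{1,s}$ with $s\ge0$.

A \emph{model} of $H$ in $G$ is a family $(X_v\mid v\in V(H))$ of pairwise disjoint connected subsets of $V(G)$, called \emph{branch sets}, such that for distinct $u,v$ an edge joins $X_u$ and $X_v$ exactly when $uv\in E(H)$.
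The graph $H$ is an induced minor of $G$ if and only if it has a model in $G$.
For $A\subseteq V(H)$, put $X_A=\bigcup_{v\in A}X_v$.
If $A$ is connected, then so is $X_A$, and if $A$ and $A'$ are antiadjacent, then so are $X_A$ and $X_{A'}$.
The induced minor relation is transitive, and a graph containing an induced subdivision of $F$ contains $F$ as an induced minor.

\section{Threaded loom grids}\label{sec:loom}
In this section we attach a multigraph to the ends of the rows of a loom grid.
We then show that a model of $T$ or of $\Kf$ in the resulting graph uses only one side of each column.

\subsection{Definition and basic properties}
A \emph{frame} is a bipartite multigraph $M$ with a fixed bipartition.
Its vertices are called \emph{left pegs} and \emph{right pegs}, according to the bipartition, and its edges are called \emph{rows}.
For $n\ge1$, the \emph{threaded loom grid} $B(M,n)$ has vertex set
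\[
 V(M)\cup\bigl\{(i,j,s)\mid i\in E(M),\ j\in[n],\ s\in\{-,+\}\bigr\}
\]
and the following edges, for all rows $i,i'$ and all $s,s'\in\{-,+\}$:
\begin{itemize}[nosep]
\item the \emph{vertical} edges $(i,j,-)(i',j,+)$ for $j\in[n]$, where $i=i'$ is allowed;
\item the \emph{horizontal} edges $(i,j,s)(i,j+1,s')$ for $j\in[n-1]$;
\item an edge from the left peg of $i$ to $(i,1,s)$, and an edge from the right peg of $i$ to $(i,n,s)$.
\end{itemize}
The vertex $(i,j,s)$ lies in row $i$, in \emph{column} $j$, on \emph{side} $s$, and in the \emph{cell} $(i,j)$.
Every cell is a clique.
Pegs lie in no row and in no column.
Deleting them leaves the loom grid $B_{r,n}$ of~\cite{BC,CMPR}, where $r=|E(M)|$.

The \emph{position} of $(i,j,s)$ is $j$.
Left pegs have position $0$ and right pegs have position $n+1$.
A set lies \emph{left} (respectively, \emph{right}) of column $j$ if all its positions are smaller (respectively, larger) than $j$.

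As in~\cite{CMPR}, a set is \emph{mixed in column $j$} if it meets both sides of that column.
We call a set \emph{mixed} if it is mixed in some column, and \emph{pure} otherwise.
Let $M^{(n)}$ be obtained from $M$ by subdividing every edge $n$ times.

\begin{lemma}\label{lem:basic}
Let $G=B(M,n)$ and $U\subseteq V(G)$.
\begin{enumerate}[(a),nosep]
\item If $U$ is mixed in column $j$, then every set antiadjacent to $U$ avoids column $j$.
\item If $U$ is connected and avoids column $j$, then it lies left or right of column $j$.
\item If $U$ is pure, then forgetting the sides identifies $G[U]$ with an induced subgraph of $M^{(n)}$.
\item If $U$ is pure, connected, and contains two pegs, then it meets every column.
\item Let $U$ be pure and connected, and suppose that it contains no right peg or no left peg.
Then $U$ contains at most one peg.
If $U$ meets two distinct rows, then it contains a common peg of these rows.
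\end{enumerate}
\end{lemma}
\begin{proof}
For (a), each vertex of column $j$ is adjacent to the vertices of $U$ on the other side of that column.
For (b), the positions of adjacent vertices differ by at most one.

For (c), map every peg to itself, and map $(i,j,s)$ to the $j$-th subdivision vertex of $i$, counted from its left peg.
A pure set has at most one vertex in each cell and spans no vertical edge, so on $U$ this map is an isomorphism onto an induced subgraph.

The last two statements follow from (c).
A path of $M^{(n)}$ between distinct pegs runs through an entire row, which gives (d).
Deleting all right pegs from $M^{(n)}$ leaves disjoint subdivided stars centered at the left pegs, and symmetrically for the left pegs, which gives (e).
\end{proof}

Consider a model of a graph $H$ in $B(M,n)$.
A column is \emph{active} for this model if $X_{V(H)}$ is mixed in it.
The model is \emph{pure} if no column is active.
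The next lemma restates a claim from~\cite{CMPR} in the presence of pegs.

\begin{lemma}\label{lem:degree}
Let $(X_v\mid v\in V(H))$ be a model of a triangle-free graph $H$ in $B(M,n)$.
If $v$ has degree at least three in $H$, then $X_v$ contains a peg or meets an active column.
\end{lemma}
\begin{proof}
Suppose that it does neither.
Then $X_v$ is pure, so by Lemma~\ref{lem:basic}(c) it is a path in one row $i$, occupying some columns $\ell,\dots,t$.
These columns are inactive.
Hence no vertical edge joins $X_v$ to another branch set, and no other branch set meets the cells $(i,\ell),\dots,(i,t)$.

Thus each branch set adjacent to $X_v$ meets $(i,\ell-1)$ or $(i,t+1)$, where $(i,0)$ and $(i,n+1)$ stand for the singletons formed by the pegs of $i$.
Both sets are cliques.
Among three neighbors of $v$, two have branch sets meeting the same clique, and so they form a triangle with $v$.
This is a contradiction.
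\end{proof}

\subsection{Induced minors of threaded loom grids}
We name the vertices of $T$ as follows.
The three binary trees have vertex sets $A_1,A_2,A_3$ and roots $t_1,t_2,t_3$.
The central vertex is $o$, and $y_h$ is the common neighbor of $o$ and $t_h$.

\begin{lemma}\label{lem:tree}
Every model of $T$ in $B(M,n)$ is pure.
\end{lemma}
\begin{proof}
Fix a model, and for $h\in[3]$ put
\[
 U_h=X_{A_h},\qquad V_h=X_{V(T)\setminus(A_h\cup\{y_h\})}.
\]
The sets $U_h$ and $V_h$ are connected and antiadjacent, and $V_h$ contains $U_g$ for both $g\ne h$.

\begin{claim}\label{clm:wide}
If $U_h$ is pure, then $V_h$ is pure.
\end{claim}
\begin{claimproof}
The two children of $t_h$ have degree three in $T[A_h]$.
The model restricted to $T[A_h]$ has no active column, so by Lemma~\ref{lem:degree} the set $U_h$ contains two pegs.
By Lemma~\ref{lem:basic}(d) it meets every column.
By Lemma~\ref{lem:basic}(a), a set antiadjacent to $U_h$ cannot be mixed.
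\end{claimproof}

Suppose first that each $U_h$ is mixed in some column $j_h$.
By symmetry, let $j_1\le j_2\le j_3$.
The connected set $V_2$ meets columns $j_1$ and $j_3$, so it meets column $j_2$ by Lemma~\ref{lem:basic}(b).
This contradicts Lemma~\ref{lem:basic}(a) applied to $U_2$.

We may therefore assume that $U_1$ is pure.
By Claim~\ref{clm:wide}, the set $V_1$ is pure, and hence so are its subsets $U_2$ and $U_3$.
Applying the claim twice more, we find that $V_2$ and $V_3$ are pure as well.
A vertex of $X_{V(T)}$ is missing from at most one of $V_1,V_2,V_3$.
Thus any two vertices of $X_{V(T)}$ lie in a common pure set, and no column is active.
\end{proof}

For $\Kf$ we need an assumption on the frame.
By a \emph{$4$-cycle} of $M$ we mean a cycle through four distinct pegs, so parallel rows remain allowed.

\begin{lemma}\label{lem:k4}
If $M$ has no $4$-cycle, then every model of $\Kf$ in $B(M,n)$ is pure.
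\end{lemma}
\begin{proof}
Call the vertices $a,b,c,d$ of degree three \emph{original}, and let $z_{uv}$ be the common neighbor of original vertices $u$ and $v$.
Suppose that some model has an active column, and put $W=X_{V(\Kf)}$.
For an active column $j$, let $S_j$ be the set of vertices whose branch sets meet column $j$, and let $R_j$ be the union of all the other branch sets.

\begin{claim}\label{clm:star}
The set $S_j$ contains at most two original vertices, and if it contains two, say $u$ and $v$, then $S_j=\{u,z_{uv},v\}$.
The set $R_j$ is connected.
\end{claim}
\begin{claimproof}
Let $S^-$ and $S^+$ be the sets of vertices whose branch sets meet the respective sides of column $j$.
Both are nonempty, and each vertex of $S^-$ is equal or adjacent to each vertex of $S^+$.
Either the two sets intersect or, since $\Kf$ has no $4$-cycle, one of them is a singleton.
In both cases some vertex of $S_j$ is adjacent to all the others.
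As $\Kf$ is triangle-free, $S_j$ induces a star.

There are three kinds of stars in $\Kf$: an original vertex with some of its neighbors, a single vertex $z_{uv}$, and a set $\{u,z_{uv},v\}$.
Their removal leaves, respectively, a $6$-cycle with some pendant vertices, a subdivision of $K_4$ minus an edge, and a tree on seven vertices.
All these graphs are connected.
\end{claimproof}

By Lemma~\ref{lem:basic}(b), the set $R_j$ lies left or right of column $j$.
We say accordingly that $j$ \emph{points left} or \emph{points right}.

\begin{claim}\label{clm:point}
The first active column points right, and the last one points left.
\end{claim}
\begin{claimproof}
Suppose that the first active column $j$ points left.
Then $R_j$ meets no active column and contains no right peg.
By Lemma~\ref{lem:basic}(e), it contains at most one peg.
However, $R_j$ contains the branch sets of at least two original vertices, and each of these contains a peg by Lemma~\ref{lem:degree}.
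This is a contradiction.
The argument for the last active column is symmetric.
\end{claimproof}

Hence there are active columns $j<k$, with no active column between them, such that $j$ points right and $k$ points left.
If $v\notin S_j\cup S_k$, then $X_v$ lies strictly between these columns, so $v$ is not original by Lemma~\ref{lem:degree}.
By Claim~\ref{clm:star} and symmetry, we may assume that
\[
 S_j=\{a,z_{ab},b\},\qquad S_k=\{c,z_{cd},d\}.
\]
In particular, $X_a$ and $X_b$ lie left of column $k$, while $X_c$ and $X_d$ lie right of column $j$.

\begin{claim}\label{clm:rows}
There are four distinct rows $i_{uv}$, for $u\in\{a,b\}$ and $v\in\{c,d\}$, such that both $X_u$ and $X_v$ meet row $i_{uv}$.
\end{claim}
\begin{claimproof}
The connected set $X_u\cup X_{z_{uv}}\cup X_v$ meets columns $j$ and $k$.
Let $P_{uv}$ be a shortest path from column $j$ to column $k$ within this set.
Its inner vertices lie strictly between the two columns, where no column is active.
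So $P_{uv}$ has no vertical edge.
It therefore lies in a single row $i_{uv}$, and it meets every cell of that row from column $j$ to column $k$.
Its first vertex belongs to $X_u$ and its last vertex to $X_v$.
As these two sets are antiadjacent, some inner vertex of $P_{uv}$ belongs to $X_{z_{uv}}$.

A cell in an inactive column contains at most one vertex of $W$.
Thus, if two of the four paths were in the same row, they would have the same inner vertices.
This is impossible, because $P_{uv}$ is the only one of them that meets $X_{z_{uv}}$.
\end{claimproof}

\begin{claim}\label{clm:pure}
Each of the sets $X_a,X_b,X_c,X_d$ is pure.
\end{claim}
\begin{claimproof}
Suppose that $X_a$ or $X_b$ is mixed.
Let $\ell$ be the last column in which one of them is mixed, and assume that this one is $X_a$.
Column $\ell$ is active and $\ell<k$, so $\ell\le j$.
The set $X_b$ avoids column $\ell$ by Lemma~\ref{lem:basic}(a), and it meets column $j$.
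Hence it lies strictly between columns $\ell$ and $k$.
So $X_b$ contains no peg, and it is pure by the choice of $\ell$.
But it meets the two rows $i_{bc}$ and $i_{bd}$, contrary to Lemma~\ref{lem:basic}(e).
The argument for $X_c$ and $X_d$ is symmetric.
\end{claimproof}

The set $X_a$ is pure, contains no right peg, and meets the rows $i_{ac}$ and $i_{ad}$.
By Lemma~\ref{lem:basic}(e), these rows have a common left peg $q_a\in X_a$.
In the same way we obtain a left peg $q_b\in X_b$ and right pegs $q_c\in X_c$ and $q_d\in X_d$, so that each row $i_{uv}$ joins $q_u$ to $q_v$.
The four pegs lie in different branch sets, so $q_aq_cq_bq_d$ is a $4$-cycle of $M$.
This contradiction completes the proof.
\end{proof}

\section{Hardness of the gap problem}\label{sec:red}
In this section we prove Theorem~\ref{thm:gap}, and derive the other results from it and from the $\NP$-completeness of \textsc{3-Sat}~\cite{Cook}.

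\paragraph{Intuition.}
Each edge of $F$ becomes a thread that crosses the loom grid once per clause, alternating direction.
At each crossing the thread chooses among parallel rows, one per literal of the clause.
A pure set amounts to a truth assignment, and it can run through a row only if the literal of that row is true.
A satisfying assignment therefore realizes all threads at once, while any other assignment breaks all of them.
Vertical edges could reconnect the broken threads, but by Section~\ref{sec:loom} they are of no use to a model of $\Kf$ or $T$.

\paragraph{The reduction.}
Let $x_1,\dots,x_n$ be the variables of $\Phi$, and let $C_1,\dots,C_m$ be its clauses, each with one, two, or three literals.
Repeating a clause if necessary, we assume that $m$ is even and positive.

We first define a frame $M$.
The vertices of $F$ are left pegs, which we call \emph{hubs}.
For each edge $e$ of $F$, denote its ends by $e_0$ and $e_m$, and add new pegs $e_1,\dots,e_{m-1}$.
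The peg $e_k$ is left if $k$ is even, and right if $k$ is odd.
For each $k\in[m]$ and each literal of $C_k$, add a row between $e_{k-1}$ and $e_k$, \emph{labelled} with this literal.
Over all edges $e$, these are the \emph{rows of $C_k$}.

Up to parallel rows, $M$ is obtained from $F$ by replacing every edge with a path of length $m$.
A cycle of $M$ through more than two pegs thus has length at least $3m\ge6$.
In particular, $M$ has no $4$-cycle.

The graph $G$ is obtained from $B(M,n)$ by deleting one vertex from each row $i$.
We delete $(i,j,-)$ if $i$ is labelled with $x_j$, and $(i,j,+)$ if $i$ is labelled with $\neg x_j$.
There are at most $3m|E(F)|$ rows, each with at most $2n$ vertices, so
\begin{equation}\label{eq:size}
 |V(G)|\le |V(F)|+7nm\,|E(F)|.
\end{equation}
The construction takes polynomial time.

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $G$ contains an induced subdivision of $F$.
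\end{lemma}
\begin{proof}
Fix a satisfying assignment.
Put $s_j=+$ if $x_j$ is true, and $s_j=-$ otherwise.
For each $e\in E(F)$ and $k\in[m]$, choose one row between $e_{k-1}$ and $e_k$ whose label is true.
Let $W$ consist of all pegs and of the vertices $(i,j,s_j)$, where $i$ is a chosen row and $j\in[n]$.
None of these vertices was deleted, and $W$ is pure.
By Lemma~\ref{lem:basic}(c), the graph $G[W]$ is obtained from $F$ by replacing every edge with a path of length $m(n+1)$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\Phi$ is unsatisfiable, then neither $\Kf$ nor $T$ is an induced minor of $G$.
\end{lemma}
\begin{proof}
Suppose that $H\in\{\Kf,T\}$ has a model in $G$, and put $W=X_{V(H)}$.
This is also a model in $B(M,n)$, so $W$ is pure by Lemmas~\ref{lem:tree} and~\ref{lem:k4}.
We identify $G[W]$ with an induced subgraph of $M^{(n)}$, as in Lemma~\ref{lem:basic}(c).

\begin{claim}\label{clm:broken}
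The set $W$ contains at most one hub, and every cycle of $G[W]$ consists of two parallel rows and their pegs.
\end{claim}
\begin{claimproof}
Let $x_j$ be true exactly when $W$ meets side $+$ of column $j$.
Some clause $C_k$ is false under this assignment.
Let $i$ be a row of $C_k$, and let $x_j$ be the variable in its label.
If the label is $x_j$, then $W$ avoids side $+$ of column $j$, and $(i,j,-)$ was deleted.
If the label is $\neg x_j$, then $W$ avoids side $-$ of column $j$ by purity, and $(i,j,+)$ was deleted.
In both cases $W$ avoids the cell $(i,j)$.

Let $M'$ be obtained from $M$ by deleting the rows of $C_k$.
Every cycle of $G[W]$, and every path of $G[W]$ between two pegs, is thus a subdivided cycle or path of $M'$.
Up to parallel rows, $M'$ is a forest with exactly one hub in each component.
Since $W$ is connected, both statements follow.
\end{claimproof}

By Claim~\ref{clm:broken}, every cycle of $G[W]$ passes through only two vertices of degree at least three.
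So $G[W]$ contains no subdivision of $K_4$ as a subgraph.
As $K_4$ is cubic, $G[W]$ has no $K_4$ minor, and hence $H\ne\Kf$.
We are left with the case $H=T$.

\begin{claim}\label{clm:hub}
For each $v\in\{o,t_1\}$, the set $X_v$ contains a hub.
\end{claim}
\begin{claimproof}
The vertex $v$ has degree three, and each of the three components of $T-v$ contains a vertex of degree three in $T$.
Let $Y_1,Y_2,Y_3$ be the unions of the branch sets over these components.
No column is active, so by Lemma~\ref{lem:degree} each of the disjoint sets $X_v,Y_1,Y_2,Y_3$ contains a peg.

Suppose that $X_v$ contains no hub.
Since it is connected in $M^{(n)}$, its pegs are $e_p,e_{p+1},\dots,e_q$ for a single edge $e$ of $F$ and some $1\le p\le q\le m-1$.
For $h\in[3]$, take a shortest path from a peg of $X_v$ to a peg of $Y_h$ within the connected set $X_v\cup Y_h$.
This path has no inner peg, so it follows one row.
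Therefore $Y_h$ contains $e_{p-1}$ or $e_{q+1}$.
This cannot hold for three disjoint sets.
\end{claimproof}

By Claim~\ref{clm:hub}, the set $W$ contains two hubs, which contradicts Claim~\ref{clm:broken}.
\end{proof}

Theorem~\ref{thm:gap} follows from~\eqref{eq:size} and Lemmas~\ref{lem:yes} and~\ref{lem:no}.
We now derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Apply Theorem~\ref{thm:gap} with the graph $F$ from the statement.
The output $G$ belongs to $\mathcal C$ if and only if $\Phi$ is unsatisfiable, so membership in $\mathcal C$ is $\coNP$-hard.

Now let $H$ contain $\Kf$ or $T$ as an induced minor.
A graph that excludes both $\Kf$ and $T$ also excludes $H$.
So if $\mathcal C$ and $H'$ form an approximate certificate for $H$, then the first part applies with $F=H'$.
Thus $\NP$ contains a $\coNP$-hard problem, and $\NP=\coNP$.
Conversely, the class of $H$-induced-minor-free graphs is in $\coNP$, because a model can be verified in polynomial time.
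If $\NP=\coNP$, we can take this class as $\mathcal C$, with $H'=H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Suppose that the classes coincide, in any of the three variants.
Then $\mathsf w$ is at most some constant $k$ on all $T$-induced-minor-free graphs, and the class $\{G\mid\mathsf w(G)\le k\}$ excludes some induced minor.
This gives an approximate certificate for $T$, contrary to Theorem~\ref{thm:cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $F$ be the $k\times k$ grid, where $k=(15nm)^{\lceil1/\varepsilon\rceil}$.
For fixed $\varepsilon$, its size is polynomial in the size of $\Phi$.
By~\eqref{eq:size}, the graph $G$ has $N\le15nmk^2\le k^{2+\varepsilon}$ vertices.
If $\Phi$ is satisfiable, then $\gr(G)\ge k\ge N^{1/(2+\varepsilon)}\ge N^{1/2-\varepsilon}$.

In the $5\times5$ grid, the boundary cycle, the center, and three neighbors of the center induce a subdivision of $\Kf$.
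Hence $\gr(G)\le4$ if $\Phi$ is unsatisfiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
The problem is in $\NP$.
By Theorem~\ref{thm:gap} with $F=H$, the graph $H$ is an induced minor of $G$ if and only if $\Phi$ is satisfiable.
\end{proof}

\section{A by-product for ordered graphs}\label{sec:ordered}
An \emph{ordered graph} has a linear order on its vertices.
It is \emph{$H$-free} if it has no induced subgraph isomorphic to the ordered graph $H$ by an order-preserving map.
The \emph{nested pair} has vertices $a<b<c<d$ and edges $ad$ and $bc$.

Bieliński, Piecyk, and Rzążewski~\cite{BPR} proved that \textsc{Maximum Weight Independent Set} in $H$-free ordered graphs is solvable in quasipolynomial time or $\NP$-hard for every $H$ outside one family.
The members of this family are obtained from the nested pair by adding isolated vertices, and for them only a subexponential algorithm is given.
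The next statement completes the dichotomy.

\begin{theorem}
\textsc{Maximum Independent Set} and \textsc{3-Coloring} are $\NP$-hard in ordered graphs with no induced nested pair.
\end{theorem}
\begin{proof}
Both problems are $\NP$-hard on induced subgraphs of loom grids, and the reductions provide the embedding~\cite{BC,CMPR}.
Order a loom grid by column, then by row, then by side.
It suffices to show that no vertices $a<b<c<d$ induce a nested pair, so suppose that some do.
Since $ad$ is an edge, each of $b$ and $c$ shares its column with $a$ or with $d$.

If $bc$ is vertical, then $\{b,c\}$ is mixed in a column met by $\{a,d\}$, contrary to Lemma~\ref{lem:basic}(a).
Otherwise, $a,b$ lie in one column, $c,d$ lie in the next, and both edges are horizontal.
The row of $ad$ is at most the row of $bc$ because $a<b$, and at least the row of $bc$ because $c<d$.
So $a$ and $b$ lie in the same cell and are adjacent, a contradiction.
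\end{proof}

\section{Conclusion}\label{sec:concl}
Unless $\NP=\coNP$, no efficiently checkable decomposition can both exist in all $T$-induced-minor-free graphs and prove that some induced minor is absent.
A structure theory for induced minors must therefore be one-sided, or restrict the excluded graph, or restrict the host graphs.
The last two options lead to the following questions.

\begin{question}
Which graphs $H$ have an approximate certificate?
In particular, does $K_{t,t}$ have one for every $t$?
\end{question}

Our reduction says nothing about $K_{t,t}$, since its columns induce large complete bipartite graphs.

\paragraph{Sparse host graphs.}
In graphs of bounded degree, bounded treewidth is a two-sided certificate for excluding a planar induced minor, by the theorem of Korhonen~\cite{Korhonen}.
Our barriers rely on density, and we do not know what happens between these two settings.

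\begin{question}
Does every planar graph have an approximate certificate when the host graphs are required to exclude a fixed $K_{t,t}$ as a subgraph?
\end{question}

\section*{AI usage statement}
The proofs and the text of this manuscript were produced by an AI model.

\end{document}
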